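# Confinement in Heisenberg–Ising ladders at finite anisotropy: the meson spectrum with uniform error bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the spectrum of Ising-coupled antiferromagnetic XXZ chains at large but fixed anisotropy, with rigorous error bounds that are uniform in the length and in the level index. Let $\epsilon=1/\Delta_{||}$ and $\lambda=\Delta_\perp/\Delta_{||}$. We prove that the whole spectrum is that of exact XXZ chains joined by a classical string, with relative error $O(\epsilon^2\lambda)$. This gives the interchain mesons at finite anisotropy, which were known only to first order in $\epsilon$, and it justifies the mean field theory of intrachain mesons. We also prove that the two-kink Bethe–Salpeter approximation has error $O(\epsilon\lambda^2)$, and we derive the Airy laws for both families of masses. With $N\ge3$ legs, the interchain mesons are replaced by baryons made of one kink per leg.

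## 1 Introduction

A weak perturbation that lifts the degeneracy of two vacua in one dimension binds kinks with a linear potential, much as quarks are bound in hadrons. McCoy and Wu found this mechanism in the Ising model [1]. In quasi-one-dimensional antiferromagnets the perturbation comes from neighbouring chains [2], and the resulting mesons are seen in neutron scattering [3].

We consider $N\ge2$ periodic XXZ chains of length $L$ with an Ising rung coupling. In units of $J\Delta_{||}$ the Hamiltonian is

$$H(\epsilon,\lambda)=\mathcal N+\epsilon V+\lambda W,\tag{1}$$

$$\mathcal N=\sum_{j,\alpha}\frac{1+\sigma^z_{j,\alpha}\sigma^z_{j+1,\alpha}}2,\quad V=\sum_{j,\alpha}\left(\sigma^+_{j,\alpha}\sigma^-_{j+1,\alpha}+\text{h.c.}\right),\quad W=\sum_j\sum_{\alpha<N}\left(1+\sigma^z_{j,\alpha}\sigma^z_{j,\alpha+1}\right).$$

Here $\mathcal N$ counts kinks and $W$ is twice the number of frustrated rungs. The momentum $P$ and the magnetization of each leg are conserved. The $2^N$ products of Néel states will be called *vacua*. The two with $W=0$ are *true* and the others are *false*.

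For $N=2$, Lagnese, Surace, Kormos and Calabrese [4] identified intrachain and interchain mesons and computed their energies to first order in $\epsilon$ in terms of Bessel functions. Their semiclassical treatment of finite anisotropy covers only intrachain mesons, as does its sequel [5]. A moving bound pair of domain walls in this ladder had been studied in [6].

Rutkevich [7] obtained the meson spectrum of the mean field model, a chain in a staggered field, within the two-kink approximation of Fonseca and Zamolodchikov [8]. For ladders of transverse-field Ising chains, whose kinks are free fermions, a two-body model with the exact kink dispersion was proposed in [9] and a Bethe–Salpeter equation in [10]. These works do not bound the error of the truncation to two kinks. On the rigorous side, Datta and Kennedy [11] constructed the one-kink band of a single XXZ chain at large anisotropy.

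Here we control the full many-body problem. The main obstacle is that a false vacuum costs only $O(\lambda)$ per site. Mesons can therefore have length of order $1/\lambda$, and $\epsilon V$ is not small compared with the energy that selects the true vacua. We use quasi-adiabatic continuation [12], together with relative bounds and a continuity argument from the theory of gap stability [13]. The new step is to perform the continuation at fixed $\lambda$ and then expand it in $\lambda$. A spin flip symmetry determines how each order acts on the false vacua.

Section 2 states the main theorem and derives the meson spectra, and Section 3 proves the theorem. Section 4 treats the Bethe–Salpeter approximation and Section 5 the limit of weak confinement. We conclude in Section 6. The Appendix contains the locality estimates and the proof of a lemma.

## 2 Elementary excitations at finite anisotropy

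Constants $c,C$ depend only on $N$. The symbol $\delta_L$ denotes a number or an operator bounded by $C_mL^{-m}$ for every $m$, uniformly in $\epsilon$ and $\lambda$.

A *column* is the set of $N$ spins with the same $j$. Let $e(\lambda)$ be the ground state energy per column as $L\to\infty$ through even values. Ladder energies are measured from $Le(\lambda)$ for both parities of $L$. Let $e_c$ and $\bar\sigma$ be the ground state energy per site and the spontaneous staggered magnetization of one chain. Let $V_0$ be the part of $V$ that conserves $\mathcal N$.

**Theorem 1.** *There are $\epsilon_0>0$ and $L_0$ with the following property. For $0<\epsilon\le\epsilon_0$, $0\le\lambda\le1/16$ and $L\ge L_0$, there is a unitary $U$, conserving momentum and magnetizations, such that*

$$\pm\left(U^\dagger HU-Le-H_{\rm eff}\right)\le C\epsilon^2\lambda\,H_{\rm eff}+\delta_L,\qquad H_{\rm eff}=\sum_{\alpha=1}^Nh_\alpha+\bar\sigma^2\lambda W.\tag{2}$$

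*Here $h_\alpha$ is a copy on leg $\alpha$ of a single-chain operator $h$, independent of $\lambda$, with these properties.*

*(a) In each symmetry sector, $h+Le_c$ is unitarily equivalent to the XXZ Hamiltonian.*

*(b) $\pm(h-\mathcal N)\le C\epsilon\mathcal N+\delta_L$, and $h$ preserves the $n$-kink subspace for every $n\le c/\epsilon$.*

*(c) $h=\mathcal N+\epsilon V_0+\sum_\Lambda Y_\Lambda+\delta_L$, summed over arcs $\Lambda$ of length at most $L/4$. The $Y_\Lambda$ are translation covariant and independent of $L$, with $\|Y_\Lambda\|\le C_m\epsilon^2|\Lambda|^{-m}$ for all $m$. Each acts on $\Lambda$, preserves its end spins and its magnetization, and annihilates configurations with no kink in $\Lambda$.*

By the min–max principle, the ordered levels in each symmetry sector obey

$$|E_n-E_n^{\rm eff}|\le C\epsilon^2\lambda\,E_n^{\rm eff}+\delta_L\qquad\text{for every }n.\tag{3}$$

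This includes the multi-meson levels. The string tension in $H_{\rm eff}$ is

$$f=2\bar\sigma^2\lambda .$$

By (c), an isolated kink keeps its spin and moves by an even number of sites. Its energy on an odd ring is therefore, up to $\delta_L$,

$$\omega(p)=\sum_{d\in\mathbb Z}t_d\,e^{2idp}=1+2\epsilon\cos2p+O(\epsilon^2),\tag{4}$$

where the estimate also holds for each derivative. Reflection symmetry makes $t_d=t_{-d}$ real. By (a), $\omega$ is the exact kink dispersion of the XXZ chain. The known closed forms are [14, 15]

$$\omega(p)=\frac{2\epsilon K(k)}{\pi}\sinh\gamma\,\sqrt{1-k^2\sin^2p},\qquad\bar\sigma=\prod_{n\ge1}\tanh^2(n\gamma),\tag{5}$$

with $\cosh\gamma=1/\epsilon$, $k'=\sqrt{1-k^2}$ and $K(k')/K(k)=\gamma/\pi$. We quote (5) to evaluate our formulas, and no proof depends on it.

Since $W$ is diagonal, property (b) splits the low-lying part of $H_{\rm eff}$ into blocks with a fixed number of kinks on each leg. Each of these numbers has the parity of $L$. Blocks with at least four kinks lie above $4-C\epsilon-\delta_L$.

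Put $E_*=4-C_1\epsilon$, with $C_1$ a sufficiently large constant. This is the two-meson threshold up to $O(\epsilon)$. We say that two spectra *agree within $\eta$ below $E_*$* if, sector by sector, their $n$th levels differ by at most $\eta$ whenever one of them is below $E_*$. "Large $L$" refers to fixed $\epsilon$ and $\lambda>0$. Then $\delta_L$ is negligible and the false vacua, of energy at least $fL$, lie above $E_*$.

### 2.1 Intrachain mesons

Take $N=2$ and $L$ even and large. The zero-kink block gives the two ground states. The only other blocks that reach below $E_*$ have two kinks on one leg and a Néel state on the other. There are four of them, each equal up to $\delta_L$ to

$$h^{(2)}+fr,\tag{6}$$

where $h^{(2)}$ is the two-kink block of $h$ and $r\ge1$ is the length of the string.

The proof in Section 3 applies unchanged if the hopping on the second leg is removed, except that $\bar\sigma^2$ in (2) becomes $\bar\sigma$. That leg is then frozen, and in a Néel state it acts as a staggered field. A field of strength $\bar\sigma\lambda$ leads to (6) again. This proves the following.

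**Corollary 1.** *For large even $L$, the excited levels of the ladder agree within $C\epsilon^2\lambda$ below $E_*$ with four copies of those of one XXZ chain in the staggered field $\bar\sigma\lambda$. Sectors are labelled here by the total spin and by $P$ modulo $\pi$.*

### 2.2 Interchain mesons

Take $N=2$ and $L$ odd. The only block that reaches below $E_*$ has one kink on each leg. The frustrated rungs form an arc between the kinks, of signed length $r\in(-L,L]$, so $W=2|r|$. The length $r$ is even for total spin $s=0$ and odd for $s=\pm1$.

By (4), this block is $\omega(p_1)+\omega(p_2)+f|r|+\delta_L$. For the wave function $e^{iP(x_1+r/2)}\phi(r)$, where $x_1$ is the position of the first kink, its eigenvalue equation is

$$2\sum_{d\in\mathbb Z}t_d\cos(dP)\,\phi(r+2d)+f|r|\,\phi(r)=E\,\phi(r),\qquad r\in2\mathbb Z+s,\tag{7}$$

with $r$ taken modulo $2L$.

The kinetic term is bounded, and a state of bounded energy has weight $O(1/(fr_0))$ at $|r|>r_0$. Truncating to $|r|\le r_0$ and then letting $r_0\to\infty$ shows that the levels converge, uniformly in $P$, to those on the infinite lattice.

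**Corollary 2.** *For large odd $L$, the spectrum of the ladder agrees within $C\epsilon^2\lambda$ below $E_*$ with the discrete spectrum of (7) on the infinite lattice.*

Replacing $t_d$ by its first-order value and $\bar\sigma$ by $1$ gives the Bessel equation of [4], which is thus accurate to $O(\epsilon^2)$. That error does not vanish with the coupling. As $\lambda\to0$, the lowest Bessel level tends to $2-4\epsilon$, while the true level tends to $2\omega(\pi/2)=2-4\epsilon+\epsilon^2+O(\epsilon^3)$.

The error of (7) is smaller by a factor $\lambda$. However weak the coupling, it is a fraction $O(\epsilon^2)$ of the energy $2f$ of one step of the string.

### 2.3 More than two chains

Ref. [4] asks whether further legs produce new bound states. For even $L$, the excited blocks below $E_*$ are again of the form (6), with tension $f$ on an outer leg and $2f$ on an inner one. For odd $L$, every leg carries a kink, and all blocks but the lowest have at least $N+2$ kinks. The argument of Section 2.2 then gives the answer.

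**Corollary 3.** *For large odd $L$, the spectrum agrees within $C\epsilon^2\lambda$ below $N+2-C_1\epsilon$ with that of*

$$\sum_{\alpha=1}^N\omega(p_\alpha)+f\sum_{\alpha<N}|x_{\alpha+1}-x_\alpha|.\tag{8}$$

*Here $x_{\alpha+1}-x_\alpha$ is even for kinks of opposite spin and odd for kinks of equal spin.*

At fixed $P$ the spectrum of (8) is discrete. For $N\ge3$, the lightest particles that connect the two true vacua are therefore $N$-kink baryons. Related three-kink states occur in the Potts field theory [16].

## 3 Derivation of the effective Hamiltonian

We write extensive operators as $A=\sum_ja_j$, where $a_j$ is the translate of a *density* $a$ localized near column $0$. Let $\mathbb E_\ell$ be the normalized partial trace over the columns at distance greater than $\ell$. We require

$$\|a\|_m=\|a\|+\sup_{\ell\ge0}\,(1+\ell)^m\|a-\mathbb E_\ell a\|<\infty\qquad\text{for all }m.$$

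The notation $a=O(x)$ means $\|a\|_m\le C_mx$ for all $m$. The operations used below preserve this class and are smooth in $\epsilon$ and $\lambda$, whether or not there is a gap (see the Appendix).

### 3.1 The dressing transformation

Choose a real, even Schwartz function $w$ whose Fourier transform satisfies $\hat w(\nu)=1$ for $|\nu|\le1/2$ and $\hat w(\nu)=0$ for $|\nu|\ge1$. Put $g(t)=\operatorname{sgn}(t)\int_{|t|}^\infty w$, so that $g'(t)=\delta(t)-w(t)$. Define

$$\bar V=\int w(t)\,e^{itH}Ve^{-itH}dt,\qquad S=\int g(t)\,e^{itH}Ve^{-itH}dt .$$

Integration by parts gives $\bar V=V+i[H,S]$. Let $U(\epsilon,\lambda)$ solve $\partial_\epsilon U=iSU$ with $U(0,\lambda)=1$. It commutes with every symmetry shared by $V$ and $\mathcal N+\lambda W$. We obtain

$$\tilde H:=U^\dagger HU=\mathcal N+\lambda W+R,\qquad R=\int_0^\epsilon\left(U^\dagger\bar VU\right)(\epsilon',\lambda)\,d\epsilon' .\tag{9}$$

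We need the following *transport property*. Suppose that a fixed number of lowest levels is separated from the rest by a gap of at least $1$ for all $\epsilon'\le\epsilon$. Then their spectral projector $\tilde\Pi$ for $\tilde H$ equals its value at $\epsilon=0$.

Indeed, $\bar V$ has no matrix elements across the gap, so $[\partial_\epsilon\tilde H,\tilde\Pi]=0$. Differentiating $[\tilde H,\tilde\Pi]=0$ gives $[\tilde H,\partial_\epsilon\tilde\Pi]=0$. Since $\partial_\epsilon\tilde\Pi$ only has matrix elements across the gap, it vanishes.

Next, each term of $V$ changes $\mathcal N$ by $0$ or $\pm2$, and changes $W$ by at most $8$. At $\epsilon=0$ and $|\lambda|\le1/16$, its frequencies therefore satisfy $|\nu|\le1/2$ in the first case and $|\nu|\ge3/2$ in the second. Hence $\bar V(0,\lambda)=V_0$ term by term, *independently of $\lambda$*. Writing $v_0$ for the density of $V_0$, the density of $R$ has the expansion

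$$\rho(\lambda)=\rho_0+\lambda\rho_1+\lambda^2\rho_2(\lambda),\qquad\rho_0=\epsilon v_0+O(\epsilon^2),\qquad\rho_1,\ \rho_2(\lambda)=O(\epsilon^2).\tag{10}$$

The corresponding extensive operators are $R_0,R_1,R_2$.

### 3.2 Operators that do not excite the vacua

Let $\mathcal V$ be either the set of all vacua, in which case we put $B=\mathcal N$, or the set of true vacua, in which case we put $B=\mathcal N+W$.

Split a density into the pieces $\mathbb E_0a$ and $(\mathbb E_\ell-\mathbb E_{\ell-1})a$. Denote the $\ell$th piece of $a_j$ by $A_\Lambda$, where $\Lambda=[j-\ell-1,j+\ell+1]$. It acts trivially on the end columns of $\Lambda$. On a ring we keep only $|\Lambda|\le L/4$, which changes $A$ by $\delta_L$. Vacua are well defined on such arcs for either parity of $L$.

For $\Omega\in\mathcal V$ and an arc $I$, let $\varphi^\Omega_{\Lambda,I}$ be the component of $A_\Lambda|\Omega\rangle$ whose first and last altered columns are the ends of $I$. We regard it as a vector on $I$ and put

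$$\varphi^\Omega_I=\sum_\Lambda\varphi^\Omega_{\Lambda,I}.$$

We call $a$ *inert on $\mathcal V$* if all these amplitudes are $\delta_L$. On the infinite line we require them to vanish.

On an even ring, $a$ is inert if $A$ maps each $\Omega\in\mathcal V$ into the span of the vacua, up to $\delta_L$. Ring and line amplitudes differ by $\delta_L$. So a density that is inert on all large even rings is inert on the line, and hence on rings of both parities.

**Lemma.** *Let $a$ be Hermitian and inert on $\mathcal V$, and let it commute with the magnetizations and the global spin flip. Then*

$$A=D+\sum_\Lambda Y_\Lambda+\delta_L,\qquad\pm(A-D)\le C\|a\|_5\,B+\delta_L .\tag{11}$$

*Here $D=\sum_j\sum_{\Omega\in\mathcal V}\langle\Omega|a_j|\Omega\rangle\,p_j^\Omega$, and $p_j^\Omega$ projects column $j$ onto its state in $\Omega$. Each $Y_\Lambda$ acts on $\Lambda$, preserves its end columns and magnetizations, and annihilates the vacua of $\mathcal V$ on $\Lambda$. Moreover $\|Y_\Lambda\|\le C_m\|a\|_m|\Lambda|^{2-m}$.*

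The proof is in the Appendix. When $\mathcal V$ consists of the true vacua, the two expectation values have a common value $\bar a$, and $\pm(D-L\bar a)\le|\bar a|W$. In that case $D$ may be replaced by $L\bar a$ in the inequality.

### 3.3 The gap stays open

*One chain.* Fix a large even $L$. Suppose that the gap above the two lowest levels is at least $1$ on $[0,\epsilon]$. By the transport property, $R_0$ preserves the span of the Néel states. The Lemma and (10) then give

$$\pm(R_0-Le_c)\le C\epsilon\mathcal N+\delta_L,\tag{12}$$

where $e_c$ is the vacuum expectation of $\rho_0$. By (12) this is also the ground state energy density.

For small $\epsilon_0$, (12) implies that the gap exceeds $3/2$. The gap is continuous in $\epsilon$ and equals $2$ at $\epsilon=0$, so it never falls to $1$ on $[0,\epsilon_0]$. Thus $\rho_0$ is inert on all vacua, and (12) holds for odd $L$ as well.

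Define $h=\mathcal N+R_0-Le_c$. Property (a) is immediate. By (12), the $n$-kink and $(n+2)$-kink bands are separated by at least $2-C\epsilon(2n+2)-\delta_L$ along the whole path. This exceeds $1$ for $n\le c/\epsilon$, so the transport property gives (b). The Lemma applied to $\rho_0-\epsilon v_0$ gives (c).

*The ladder.* At $\lambda=0$ the unitary factorizes over the legs, so $\mathcal N+R_0=\sum_\alpha h_\alpha+NLe_c$.

Fix $0<\lambda\le1/16$ and a large even $L\ge1/\lambda$. At $\epsilon=0$ the gap above the true vacua is at least $\min(2,2\lambda L)=2$. As long as it remains at least $1$, $R$ preserves their span. Then $\rho-\rho_0=O(\epsilon^2\lambda)$ is inert on the true vacua. Applying the Lemma to this difference and adding (12), we find

$$\pm(R-Le)\le C\epsilon\mathcal N+C\epsilon^2\lambda(\mathcal N+W)+\delta_L\le C'\epsilon\,(\mathcal N+\lambda W)+\delta_L .\tag{13}$$

Here $e$ is the expectation of $\rho$ in a true vacuum, which (13) identifies with $e(\lambda)$.

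In (13), $W$ appears only with the factor $\lambda$. The gap therefore exceeds $3/2$ for an $\epsilon_0$ that does not depend on $\lambda$, and the continuity argument closes as before. Hence $\rho(\lambda)$ is inert on the true vacua of the line for every $0<\lambda\le1/16$.

This statement no longer involves $L$, so the condition $L\ge1/\lambda$ can be dropped. The amplitudes $\varphi_I^\Omega$ are linear and continuous in the density. Thus $\rho_1$ and $\rho_2(\lambda)$ are also inert on the true vacua.

### 3.4 The string tension

Take $N=2$ first. Flipping all spins of one leg maps $H(\epsilon,\lambda)$ to $H(\epsilon,-\lambda)$ plus a constant. It therefore maps $\rho(\lambda)$ to $\rho(-\lambda)$, and $\rho_1$ is odd under it.

This flip exchanges true and false vacua. So $\rho_1$ is inert on *all* vacua, and its expectation values have the form $\kappa\,\sigma^z_{0,1}\sigma^z_{0,2}$. The Lemma now applies with $B=\mathcal N$ and gives

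$$\pm\left(R_1-\kappa(W-L)\right)\le C\epsilon^2\mathcal N+\delta_L .\tag{14}$$

In a true vacuum the expectation of $\rho_1$ is $e'(0)=-\kappa$. On the other hand, $U|\Omega\rangle$ has energy $Le(\lambda)+\delta_L$. Using it as a trial state at neighbouring values of $\lambda$ gives

$$e'(\lambda)=\lim_{L\to\infty}L^{-1}\langle\Omega|U^\dagger WU|\Omega\rangle .$$

As $\lambda\to0$, this state tends locally to a product of oppositely ordered XXZ ground states. Hence $e'(0)=1-\bar\sigma^2$, that is, $1+\kappa=\bar\sigma^2$.

For general $N$, the first derivative at $\lambda=0$ is additive in the rung couplings. So $R_1$ is a sum of two-leg operators, and (14) holds with $L$ replaced by $(N-1)L$.

Finally, the Lemma for the true vacua bounds $R_2$, minus its vacuum value, by $C\epsilon^2(\mathcal N+W)+\delta_L$. We insert this and (14) into (9). The constants add up to $Le$, and

$$\pm\left(\tilde H-Le-H_{\rm eff}\right)\le C\epsilon^2\lambda\,\mathcal N+C\epsilon^2\lambda^2(\mathcal N+W)+\delta_L .$$

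By (b) and $\kappa=O(\epsilon^2)$, we have $\mathcal N+\lambda W\le2H_{\rm eff}+\delta_L$. This proves (2), and with it Theorem 1. ∎

## 4 Accuracy of the Bethe–Salpeter approximation

Let $N=2$. Let $\Pi$ be the spectral projector of the decoupled chains, $H(\epsilon,0)-2Le_c$, for the interval $[1,3]$. Its range consists of their exact two-kink states. The approximation of [7, 8, 10], adapted to our ladder, is the eigenvalue problem on this range for

$$H_{\rm BS}=\Pi\left(H-L\left[2e_c+\lambda(1-\bar\sigma^2)\right]\right)\Pi .\tag{15}$$

Unlike $H_{\rm eff}$, this operator includes the short-range part of the rung interaction and the transfer of a meson between the legs.

**Theorem 2.** *Let $\epsilon\le\epsilon_0$ and $0<\lambda\le1/16$, and let $L$ be large, of either parity. Apart from the two ground states at even $L$, the spectrum of the ladder agrees within $C\epsilon\lambda^2$ below $E_*$ with that of $H_{\rm BS}$.*

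*Proof.* Write $U_0$ and $\tilde H_0$ for the values at $\lambda=0$. Let $\Pi_2=U_0^\dagger\Pi U_0$ be the projector onto $\mathcal N=2$, and $\Pi_>$ the projector onto $\mathcal N\ge4$. Define

$$\Gamma=U_0^\dagger\,\partial_\lambda U\big|_{\lambda=0}=i\int_0^\epsilon U^\dagger(\partial_\lambda S)U\big|_{\lambda=0}\,d\epsilon',\qquad\bar\Gamma=\int w(t)\,e^{it\tilde H_0}\Gamma e^{-it\tilde H_0}dt .$$

Both are anti-Hermitian and odd under the flip of one leg, with densities $O(\epsilon)$.

The two-kink band of $\tilde H_0$ is narrower than $1/2$, so $\Pi_2(\Gamma-\bar\Gamma)\Pi_2=0$. On even rings the gap implies that $\bar\Gamma$ preserves the span of the four vacua. Distinct vacua differ on a whole leg, so $\bar\Gamma$ is diagonal there up to $\delta_L$.

Now use $U'=Ue^{-\lambda\bar\Gamma}$ in place of $U$, and write $U'^\dagger HU'=\mathcal N+\lambda W+R'$. The density $\rho'$ and its $\lambda$-derivatives are $O(\epsilon)$. By the previous paragraph, $\rho'$ is still inert on the true vacua, with expectation $e(\lambda)$. The flip of one leg still maps $\rho'(\lambda)$ to $\rho'(-\lambda)$.

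Expand $\rho'$ to third order in $\lambda$. The first-order term is odd, and Section 3.4 applies to it. The second-order term is even. It is therefore inert on all vacua and has the same expectation in each, so the Lemma bounds it by $C\epsilon\mathcal N$, up to a constant. The remainder is bounded in the same way by $C\epsilon(\mathcal N+W)$. Thus

$$\pm\left(U'^\dagger HU'-Le-H_{\rm eff}-\lambda Z\right)\le C\epsilon\lambda^2(\mathcal N+\lambda W)+\delta_L,\qquad\pm Z\le C\epsilon\mathcal N+\delta_L .\tag{16}$$

Differentiating $U'^\dagger HU'$ at $\lambda=0$ identifies $Z$ through

$$\bar\sigma^2W+Z=U_0^\dagger WU_0+[\tilde H_0,\Gamma-\bar\Gamma]-L(1-\bar\sigma^2).$$

The commutator has no two-kink block. Hence $\Pi_2(H_{\rm eff}+\lambda Z)\Pi_2=U_0^\dagger H_{\rm BS}U_0$.

It remains to remove the other blocks of $Z$. By (16) and the Cauchy–Schwarz inequality, those involving a vacuum are $\delta_L$, and

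$$\pm\lambda\left(\Pi_2Z\Pi_>+\Pi_>Z\Pi_2\right)\le C\epsilon\lambda^2\,\Pi_2+\epsilon\,\mathcal N\,\Pi_>+\delta_L .$$

So $U'^\dagger HU'-Le$ lies between two block-diagonal operators. Their two-kink blocks equal $U_0^\dagger H_{\rm BS}U_0$ up to a relative error $C\epsilon\lambda^2$. Their blocks with $\mathcal N\ge4$ lie above $4-C\epsilon$. The min–max principle completes the proof. ∎

## 5 The limit of weak confinement

By (4), $\omega$ has a unique minimum modulo $\pi$, at $p=\pi/2$. Put $\omega_0=\omega(\pi/2)$ and $b=\omega''(\pi/2)>0$. The closed form (5) gives

$$\omega_0=\frac{2\epsilon K(k)}\pi\,k'\sinh\gamma,\qquad b=\frac{k^2}{k'^2}\,\omega_0 .$$

**Corollary 4.** *Fix $\epsilon\le\epsilon_0$ and $n$. Let $L\to\infty$ and then $\lambda\to0$. For $N=2$ and $P=0$ the meson masses are*

$$E_n=2\omega_0+\zeta_n\,(bf^2)^{1/3}+o(f^{2/3}).\tag{17}$$

*For intrachain mesons, the $-\zeta_n$ are the zeros of $\mathrm{Ai}$. For interchain mesons they are alternately the zeros of $\mathrm{Ai}'$ and of $\mathrm{Ai}$.*

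*The baryon masses at $P\to N\pi/2$ obey (17) with $N\omega_0$ in place of $2\omega_0$. In that case the $\zeta_n$ are the eigenvalues of $-\frac12\sum_\alpha\partial_{y_\alpha}^2+\sum_{\alpha<N}|y_{\alpha+1}-y_\alpha|$ at zero total momentum.*

The intrachain law is the one predicted in [7]. The interchain law is the counterpart of the result obtained for Ising ladders in [9]. Since $\zeta_1\approx1.019$ for interchain mesons and $\zeta_1\approx2.338$ for intrachain ones, the lightest meson is an interchain one.

*Proof.* The error in (3) is $O(f)$, so it suffices to treat (6) and (8) on the infinite lattice. The truncation argument of Section 2.2 applies to both.

Shift each kink momentum to $p=\pi/2+\theta$. By (4),

$$\omega-\omega_0=G(\theta)\sin^2\theta,\qquad G=4\epsilon+O(\epsilon^2)\ \text{smooth},\qquad G(0)=b/2 .$$

Let $\nabla_\alpha$ be half the finite difference for a two-site step of kink $\alpha$. After subtracting $N\omega_0$, the kinetic form of (8) is $\sum_\alpha\langle\nabla_\alpha\phi,G\nabla_\alpha\phi\rangle$.

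For (6), extend $\phi(r)$ by zero to $r\le0$. When $s=0$ it has two components, one for each sublattice. In property (c), the terms whose arc contains only one kink act as they do on an isolated kink. An arc that contains both and takes the separation from $r$ to $r'$ has length at least $\max(r,r')$. So $h^{(2)}$ is the restriction of $\omega(p_1)+\omega(p_2)$ to $r>0$, plus a kernel with

$$|X(r,r')|\le C_m\epsilon^2(r+r')^{-m}\qquad\text{for all }m.$$

Writing $\phi$ as a partial sum of $\nabla\phi$ gives $X=\nabla^\dagger X'\nabla$, with $X'$ compact and $\|X'\|\le C\epsilon^2$. The kinetic form is then $\langle\nabla\phi,(2G+X')\nabla\phi\rangle$. In both problems the kernel, $T=G$ or $T=2G+X'$, satisfies $T\ge c\epsilon$.

Rescale lengths by $(b/f)^{1/3}$ and energies by $(bf^2)^{1/3}$, and interpolate $\phi$ piecewise linearly. We use three facts as $f\to0$.

1. A bound on the rescaled energy bounds $\int|\nabla\phi|^2$ and $\int|y|\,|\phi|^2$, where $y$ denotes the relative coordinates. Such normalized states are therefore precompact in $L^2$. In the intrachain case their limits vanish for $y\le0$.

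2. Let $\chi$ be the lattice sample of a smooth, compactly supported function. Its Fourier transform concentrates at $\theta=0$. It also tends weakly to zero in $\ell^2$, so $X'\chi\to0$. Thus $T$ acts on $\chi$ asymptotically as the constant $G(0)$ or $2G(0)$, and sampled trial states reproduce their continuum energy.

3. Positivity gives $\langle u,Tu\rangle\ge2\operatorname{Re}\langle u,T\chi\rangle-\langle\chi,T\chi\rangle$. Take $u=\nabla\phi$, pass to the limit and optimize over $\chi$. With Fatou's lemma for the potential, this shows that the continuum energy of a limit state is at most the lower limit of the lattice energies.

By the min–max principle, fact 2 bounds each rescaled level from above by its continuum value. Facts 1 and 3 give the matching lower bound. For $N=2$ the continuum operator is $-\partial_y^2+|y|$. It acts on the line for interchain mesons, and on the half-line with a Dirichlet condition for intrachain mesons. Its eigenvalues are the stated $\zeta_n$. ∎

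## 6 Conclusions

At large fixed anisotropy, intrachain and interchain mesons exhaust the excitations of the two-leg ladder up to $O(\epsilon)$ below the two-meson threshold. Equations (6) and (7) give all these levels within $O(\epsilon^2\lambda)$, and the Bethe–Salpeter operator gives them within $O(\epsilon\lambda^2)$. The operator inequality (2) also controls the multi-meson levels and the baryons of wider ladders.

We have not computed $\epsilon_0$, and the proof does not reach $\Delta_{||}\to1$, where bands with different kink numbers overlap. The condition $\Delta_\perp\le\Delta_{||}/16$ also excludes the level crossing near $\Delta_\perp=\Delta_{||}/2$ described in [4].

## Appendix: Locality estimates

### Consequences of the Lieb–Robinson bound

We use the following standard estimates [12, 17]. For every $m$ there is an $m'$ such that, uniformly in $L$ and in $|\epsilon|,|\lambda|\le1$:

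- $\|e^{itH}ae^{-itH}\|_m\le C_m(1+|t|)^{m'}\|a\|_{m'}$.
- $\|[A',a]\|_m\le C_m\|a'\|_{m'}\|a\|_{m'}$ for an extensive operator $A'$ with density $a'$.
- If $U$ is generated for a time at most $1$ by a Hermitian extensive operator with density $O(1)$, then $\|U^\dagger aU\|_m\le C_m\|a\|_{m'}$.

Integrals against $w$ and $g$ converge in every norm, because these functions decay faster than any power. The densities built in this way on the ring and on the line differ by $\delta_L$.

Derivatives with respect to parameters are compositions of the same operations, by Duhamel's formula. For example, with $\tau_t(a)=e^{itH}ae^{-itH}$,

$$\partial_\lambda\tau_t(a)=i\int_0^t\tau_u\big([W,\tau_{t-u}(a)]\big)\,du .$$

This gives the smoothness used in (10) and (16).

### Proof of the Lemma

Let $p^\Omega_\Lambda$ project onto the configurations equal to $\Omega$ on $\Lambda$, and put $q_\Lambda=1-\sum_{\Omega\in\mathcal V}p^\Omega_\Lambda$. Then $q_\Lambda\le B_\Lambda$, where $B_\Lambda$ is the sum of the terms of $B$ inside $\Lambda$.

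A vacuum is determined by any one of its columns, and $A_\Lambda$ does not alter the end columns. So $A_\Lambda$ does not connect different vacua, and

$$A_\Lambda=q_\Lambda A_\Lambda q_\Lambda+\sum_\Omega\langle\Omega|A_\Lambda|\Omega\rangle\,p^\Omega_\Lambda+\sum_{\Omega,I}\left(|\varphi^\Omega_{\Lambda,I}\rangle\langle\Omega|_I\;p^\Omega_\Lambda+\text{h.c.}\right).$$

In the second term, replace $p^\Omega_\Lambda$ by $p^\Omega_j$, where $j$ is the centre of $\Lambda$. In the third, replace it by $p^\Omega_{I^+}$, where $I^+$ is $I$ with one column added on each side.

Each correction acts between configurations that agree with $\Omega$ on some column of $\Lambda$ and differ from it on another. Such configurations are not vacua, so the correction has the form $q_\Lambda(\cdots)q_\Lambda$. There are at most $C|\Lambda|^2$ corrections, each of norm at most $\|A_\Lambda\|\le C_m\|a\|_m|\Lambda|^{-m}$. Together with the first term they define $Y_\Lambda$, which has the stated properties.

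After the replacement, the second terms sum to $D+\delta_L$. The third terms sum to

$$\sum_{\Omega,I}|\varphi^\Omega_I\rangle\langle\Omega|_I\;p^\Omega_{I^+}+\text{h.c.},$$

which is $\delta_L$ because $a$ is inert and there are at most $L^2$ arcs.

Finally, $\pm Y_\Lambda\le\|Y_\Lambda\|B_\Lambda$, and each term of $B$ lies in at most $\ell$ arcs of length $\ell$. Taking $m=5$,

$$\pm\sum_\Lambda Y_\Lambda\le C\|a\|_5\sum_{\ell\ge1}\ell^{-2}\,B .$$

This proves (11). ∎
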